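\documentclass[prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\title{Critical exponents that distinguish $d+is$ from $d+id'$ nodal pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transitions $d\to d+is$ and $d\to d+id'$ in a planar superconductor with $N$ spin components share all their known large-$N$ exponents. Working directly in $2+1$ dimensions, we obtain the first difference in closed form: $\eta_{id}-\eta_{is}=-(306-31\pi^2)/(6\pi^4N^3)+O(N^{-4})$. We also show that the correlation length exponent is strictly smaller for $id'$ pairing at the same order, and bound this difference on both sides. The results apply to any realization of the parity-breaking and chiral Ising Gross-Neveu fixed points.
\end{abstract}
\maketitle

Photoemission and optical measurements on $Bi_2Sr_2CaCu_2O_{8+\delta}$ found a nodal scattering rate roughly proportional to temperature \cite{Exp}. Vojta, Zhang, and Sachdev attributed it to a nearby quantum critical point at which a secondary $is$ or $id_{xy}$ gap opens \cite{VZS}. Khveshchenko and Paaske treated this point as a $2+1$-dimensional Gross-Neveu theory, found its exponents to order $1/N$, and concluded that the two pairing channels have the same critical behavior \cite{KP}.

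The exponents are now known much more accurately. The large-$N$ series reach order $1/N^2$ for $\eta$ and $\nu$ and $1/N^3$ for the fermion dimension \cite{largeN}, and the $\epsilon$-expansion has five loops \cite{five}. For the parity-breaking fixed point with $N=2$, the conformal bootstrap gives $\eta=0.7329(27)$ and $1/\nu=0.998(12)$ \cite{Err}. None of these results separates the two channels.

Their symmetries differ, however \cite{GGJ,Err,MP}. Near four dimensions, Zerf {\it et al.} found a four-loop vertex correction that appears only if the three-dimensional rule for odd Dirac traces is imposed \cite{Zerf}. Erramilli {\it et al.} showed that the five-point function of the order parameter survives at only one of the two fixed points, and identified the large-$N$ diagrams through which the exponents may differ \cite{Err}. To our knowledge, these diagrams have not been evaluated in three dimensions, and it has not been shown that their sum is nonzero.

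In this Letter we evaluate them exactly for $\eta$ and bound them for $\nu$. All statements refer to the $1/N$ expansion about the Lorentz-invariant fixed point, at which velocity anisotropy is irrelevant \cite{VZS}.

The two pairs of nodes have the Nambu Hamiltonians $k_x\sigma_3+k_y\sigma_1+M_1\sigma_2$ and $k_y\sigma_3+k_x\sigma_1+M_2\sigma_2$, with $M_1=M_2$ for $is$ and $M_1=-M_2$ for $id_{xy}$ pairing. The rotation that makes the kinetic terms equal reverses $M_2$. Both critical theories therefore have the Euclidean Lagrangian
\be
{\cal L}=\sum_{a=1}^{2N}\overline\psi_a(\sigma_\mu\partial_\mu+e_a\phi)\psi_a ,\qquad e_a=\pm1 ,
\ee
where $q=\sum_ae_a$ equals $0$ for $is$ and $2N$ for $id_{xy}$. The propagators are $G(k)=-i\sigma_\mu k_\mu/k^2$ and $D(k)=C/k$, with $C=4/N$. Below, $[\ldots]$ denotes a scaling dimension, and $\delta$ denotes the $id$ value minus the $is$ value.

A closed fermion loop with an odd number of vertices is proportional to $q$. All graphs without such loops are common to the two theories. Many of the remaining ones vanish by a simple rule. A graph made of closed loops, with an odd number of boson legs, contains an odd number of $G$'s and changes sign when all momenta are reversed. If it has at most three legs, its momenta lie in a plane, so this reversal is a rotation and the graph is zero. The shortest surviving odd loop is thus a pentagon.

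Consider now a one-particle irreducible correction to the Yukawa vertex, with $j$ vertices on the open line and $n_i\ge4$ on the $i$th loop. Its order is $N^{-K}$, where $K=(j-1)/2+\sum_i(n_i/2-1)$. Two odd loops give $K>3$. With one odd loop, the cluster of loops containing it must have at least five legs, which requires $j\ge4$. For $K\le3$ this leaves only a pentagon that carries the external leg and is tied to the open line by four bosons. For the fermion self-energy the same counting gives $K=j/2+\sum_i(n_i/2-1)\ge4$, so $\delta[\psi]=O(N^{-4})$.

To find the pentagon with one leg at zero momentum, write the other four momenta as $k_i=x_{i+1}-x_i$, with $x_5\equiv x_1$, and define
\begin{gather}
V=k_1\cdot(k_2\times k_3),\qquad B=(x_{12}x_{13}x_{14}E)^{-1},\nonumber\\
E=x_{12}x_{34}+x_{14}x_{23}+x_{13}x_{24},
\end{gather}
where $x_{ij}=|x_i-x_j|$. Let the propagators carry momenta $x_0-x_i$, with the first one doubled by the zero-momentum leg. The trace is then $-2V\lambda_1/\prod_ix_{0i}^2$, where $\lambda_1$ is the barycentric coordinate of $x_0$ that equals one at $x_1$. Feynman parametrization leads to
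\be
\int\frac{d^4\alpha\,\delta(1-\sum\alpha_i)\,\alpha_1}{(\sum_{i<j}\alpha_i\alpha_jx_{ij}^2)^{5/2}}=\frac{4\pi}{3}B .
\label{feyn}
\ee

To verify (\ref{feyn}), integrate over $\alpha_1$ projectively and put $\alpha_j=\beta_j/x_{1j}^2$. The result is $4/(3\prod_jx_{1j}^2)$ times the simplex integral of $(\sum\beta_j\beta_ky_{jk}^2)^{-1/2}$, with $y_{jk}=x_{jk}/x_{1j}x_{1k}$. Let the triangle with sides $y_{jk}$ have area $A$, circumradius $R$, and inradius $r$. The simplex integral is $1/2AR$ times the area lying above this triangle on the hemisphere of radius $R$. Subtracting three half-caps and using Carnot's theorem, one finds that area to be $\pi Rr$. The simplex integral is therefore $\pi/(y_{23}+y_{34}+y_{24})$, which gives (\ref{feyn}).

Two consequences of (\ref{feyn}) are
\be
\int\!\frac{d^3x_0}{(2\pi)^3}\frac{\lambda_1}{\prod_ix_{0i}^2}=\frac B8,\quad
\int\!\frac{d^5x_0}{x_{01}^4x_{02}^2x_{03}^2x_{04}^2}=\pi^4B .
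\label{box}
\ee
The five-boson vertex $P$ and the scalar part $T$ of the open line are then
\be
P=\frac q4V\sum_{w\in S_4}{\rm sgn}(w)B_w,\quad
T=\frac{V}{k_1^2|k_1+k_2|^2k_4^2},
\ee
where the subscript $w$ indicates permuted momenta.

In a constant background $\phi=M$, the connected four-boson correlator acquires the term $MP\prod_iD(k_i)$. The inverse fermion propagator contains $-\langle\phi G\phi G\phi G\phi\rangle$. For $id$ pairing, the mass at length scale $L$ is therefore multiplied by $1-\kappa\ln\Omega L$, where $\Omega$ is the cutoff. Hence $\delta[\phi]=-\kappa$, with
\begin{gather}
\kappa=\int'\!\!\frac{d^9k}{(2\pi)^9}\,TP\prod_iD(k_i)=\frac{2}{\pi^4N^3}\sum_w{\rm sgn}(w)J_w,\nonumber\\
J_w=\frac1{8\pi^5}\int'\!\frac{d^9k\;V^2B}{k_1k_2k_3k_4\,k_{w1}^2|k_{w1}+k_{w2}|^2k_{w4}^2}.
\label{kappa}
\end{gather}
The prime selects the coefficient of the overall logarithm.

Conformal invariance reduces these 24 four-loop integrals to four, by the completion argument familiar from $\phi^4$ theory \cite{Schnetz}. In position space, each pentagon is covariant with dimension two at each of its points. Consider the invariant
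\be
{\cal N}=\int\frac{d^{15}r\,d^{15}r'}{\rm Vol}\,P^*(r)\prod_{i=0}^4D(r_i-r_i')\,P(r').
\label{norm}
\ee
Here division by the volume of the conformal group means sending any one point to infinity, fixing another, and taking the coefficient of the logarithm. Each term converges absolutely, because any cut with at least two vertices on both sides severs four or more lines of dimension one.

Sending $r_0\to\infty$ turns the first $P$ into $(q/8\pi^2)\sum_wT_w$ and the adjacent $D$ into $C/2\pi^2$. This reproduces (\ref{kappa}) term by term, and gives
\be
{\cal N}=12\kappa/\pi^4 .
\label{Nk}
\ee
Since any of the five points $r_i$ could have been used, $J_w$ depends only on the number $n$ of edges shared by the cycles $(0,1,2,3,4)$ and $(0,w1,\ldots,w4)$. The values $n=5,3,2,0$ occur for $2,10,10,2$ permutations, with signs $+,-,+,-$. Labeling the integrals by $n$, we have
\be
\kappa=\frac4{\pi^4N^3}(J_5-5J_3+5J_2-J_0).
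\label{four}
\ee

The factor $V^2$ is a Gram determinant and can be traded for two extra dimensions \cite{Tarasov}. For any $F$ that depends only on scalar products, $\int d^9k\,V^2F=(3/4\pi^3)\int d^{15}k\,F$. In this way every $J_w$ becomes a scalar integral in five dimensions.

For $n=5,3,2$ we choose $w=1234$, $2134$, $2143$, so that $F$ involves only $E$ and powers of the $x_{ij}$. Multiplying by $\prod_ix_{0i}^{-2a_i}$ makes it conformally covariant in five points, with $a=(-1,2,2,2)$, $(0,2,1,2)$, and $(1,2,0,2)$, respectively. The original integral is the gauge $x_0=\infty$. We integrate over $x_0$ instead, using the star-triangle formulas \cite{star}
\begin{align}
\int\frac{d^5x_0}{x_{0i}^4x_{0j}^4x_{0k}^2}&=\frac{\pi^4}{2x_{ij}^3x_{ik}x_{jk}},\nonumber\\
\int\frac{d^5x_0\;x_{01}^2}{x_{02}^4x_{03}^4x_{04}^4}&=\frac{\pi^4(u_1^2+u_2^2+u_3^2)}{4(x_{23}x_{24}x_{34})^3},
\end{align}
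where $u_1,u_2,u_3$ are the three terms of $E$. In Feynman parameters, the second integral is a sum of three ordinary star-triangle integrals in seven dimensions.

Next, fix $x_3=\infty$, $x_1=0$, and $|x_4|=1$, which supplies the solid angle $8\pi^2/3$. The $u_i$ are then the sides of a triangle, and the remaining integrand is homogeneous in them. Rescale them so that $u_i=1-z_i$ with $z_1+z_2+z_3=1$. By Heron's formula, $d^5x_2$ becomes $16\pi^2\prod_i(z_iu_i)\,dz_1dz_2$. All prefactors cancel, leaving
\begin{gather}
J_5=M_{321}+\tfrac12M_{330},\quad J_3=M_{321},\quad J_2=M_{222},\nonumber\\
M_{abc}=\int_{z_i>0} dz_1dz_2\,\frac{z_1z_2z_3}{u_1^au_2^bu_3^c}.
\end{gather}
Since $M_{abc}$ is symmetric and $\sum u_i=2$, we also have $J_5=M_{331}$.

The substitution $z_{1,2}/u_{1,2}=e^{\pm v}\cos\vartheta$, with $0<\vartheta<\pi/2$, makes the $v$ integrals elementary:
\begin{align*}
M_{330}&=-\int_0^1t\ln t\,dt=\tfrac14\qquad(t=\cos^2\vartheta),\\
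M_{331}&=2\int\vartheta\sin^2\vartheta\cos^2\vartheta\,d\vartheta,\\
M_{222}&=\int\cos\vartheta\,(\sin\vartheta-\vartheta\cos\vartheta)\,d\vartheta .
\end{align*}
Thus
\be
J_5=\frac{\pi^2}{32},\quad J_3=\frac{\pi^2}{32}-\frac18,\quad J_2=\frac34-\frac{\pi^2}{16}.
\label{planar}
\ee
As a check, $w=2314$ also has $n=2$, but it leads through (\ref{box}) to a different integral,
$$M_{311}=\int_0^1\frac{z\,dz}{(1-z)^2}\Big[1+\frac{2z\ln z}{1-z^2}\Big].$$
This too equals $3/4-\pi^2/16$.

For $n=0$, the two pentagons form the Petersen graph, and no choice of $w$ is planar. We take $w=3142$, replace $B$ by the five-dimensional integral in (\ref{box}), and Fourier transform. With the measures $d^5k/\pi^{5/2}$ and $d^5y/\pi^{5/2}$, a line $k^{-2a}$ becomes $y^{2a-5}\Gamma(5/2-a)/\Gamma(a)$. The nine ratios of $\Gamma$-functions multiply to $\sqrt\pi/4$. Placing the vertex where $k_2$ and $k_4$ meet at the origin, we get
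\be
J_0=\frac3{128\pi^{14}}\int'\!\frac{d^5y_1\cdots d^5y_5}{y_{12}^3y_{23}^3y_{34}^3y_{14}\,y_{15}^4y_{35}^2\,y_2^2y_4^4y_5^3}.
\ee

The points $y_2,y_4,y_5$ are not joined to one another, so they can be integrated separately. Put $|y_i|=e^{\tau_i}$ and $h_{ij}=\sqrt{|y_i||y_j|}/y_{ij}$. On the cylinder $R\times S^4$ the three integrals are
\begin{gather*}
F_2=\int_2h_{12}^3h_{23}^3,\qquad F_4=\int_4e^{\tau_1-\tau_4}h_{14}h_{43}^3,\\
F_5=\int_5e^{\tau_3-\tau_5}h_{15}^4h_{53}^2 .
\end{gather*}
They depend on $\tau=\tau_1-\tau_3$ and on the cosine $c$ of the angle between $y_1$ and $y_3$. Write $\sigma=1-c^2$ and $s=\sinh\tau$, and let the subscripts $c$ and $\tau$ denote derivatives. Define
\begin{gather}
h=[2(\cosh\tau-c)]^{-1/2},\quad f=\int_\tau^\infty\tau'h(\tau',c)\,d\tau',\nonumber\\
p=\sigma f_c,\qquad S=\tau h_\tau-h .
\end{gather}
The function $f$ is even in $\tau$. Differentiation gives
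\begin{gather}
h_c=h^3,\quad h_\tau=-sh^3,\quad h_{\tau\tau}+(\sigma h_c)_c=h/4,\nonumber\\
f_\tau=-\tau h,\quad p_\tau=-\tau\sigma h^3,\quad p_c=f/4+S .
\label{rules}
\end{gather}

Now $h^3/8\pi^2$ is the Green function of ${\cal D}=-\partial_\tau^2-\sigma\partial_c^2+4c\partial_c+9/4$. It follows that ${\cal D}F_2=8\pi^2h^3$ and ${\cal D}F_4=8\pi^2e^\tau h$. Solutions that grow more slowly than $e^{3|\tau|/2}$ and are less singular than $h^3$ are unique. Using (\ref{rules}), one checks that they are
\begin{gather}
F_2=4\pi^2f_c,\qquad F_4=2\pi^2e^\tau g_+,\nonumber\\
g_\pm=\tfrac12(f-f_c/h^2)\pm(sf_c-\tau h).
\end{gather}
An inversion about $y_3$ maps the $y_5$ integral onto the $y_4$ integral, giving $F_5(\tau)=hF_4(-\tau)=2\pi^2he^{-\tau}g_-$. Including the angular factors $8\pi^2/3$ and $2\pi^2\sigma\,dc$, we arrive at
\be
J_0=\frac2{\pi^4}\int_{-\infty}^\infty d\tau\int_{-1}^1dc\;I,\qquad I=hp\,g_+g_- .
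\label{J0}
\ee

Although $f$ is not elementary, the terms of $I$ cubic in $f$ and $p$ can be removed by total derivatives. With $Y=p^2f/2\sigma+cp^3/\sigma^2$, the integrand reads
$$I=\frac{hpf^2}4+\frac{hp^3}\sigma-\frac Yh+\frac{2\tau sh^2p^2}\sigma-\tau^2h^3p .$$
Insert $1/h=4(sh)_\tau-4\sigma h^3$ and subtract
$$(2h^3p^3+\tfrac12hfp^2)_c+(2h_\tau p^3/\sigma-4shY)_\tau .$$
Denoting equality up to total derivatives by $\simeq$, we find from (\ref{rules})
\be
I\simeq6h^4p^2+h^2fp-3\tau sh^4W-\tau^2h^3p ,
\ee
where $W=pf+4cp^2/\sigma$.

The identities $(h^2)_\tau=-2sh^4$ and $(sh^2)_\tau=2\sigma h^4-ch^2$ allow the following further reductions:
\begin{align*}
&-3\tau sh^4W\simeq-\tfrac32h^2W+\tfrac32\tau^2(\sigma h^5f+h^3p+8ch^5p),\\
&6h^4p^2-\tfrac32h^2W=6(sh^2)_\tau p^2/\sigma-3(h^2p^2)_c+6h^2pS\\
&\qquad\simeq6\tau sh^5p-6h^3p\simeq-4h^3p-2\tau^2\sigma h^6,\\
&h^2fp\simeq\tfrac12ch^2f^2+\tau h_\tau f,\\
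&\tau^2(\tfrac32\sigma h^5f+\tfrac12h^3p+12ch^5p)\simeq-4\tau^2h^3(p+cS)\\
&\qquad\simeq-4\tau^2h^3p+7\tau^2ch^4\simeq-4\tau^2h^3p+14\tau^2\sigma h^6 .
\end{align*}
Their sum is
\be
I\simeq\tfrac12ch^2f^2+\tau h_\tau f-4(1+\tau^2)h^3p+12\tau^2\sigma h^6 .
\label{red}
\ee

No boundary terms arise in these steps. The fluxes in the $c$ direction contain a factor $\sigma$, and those in the $\tau$ direction decay exponentially. At a small distance $\epsilon$ from the singular point $\tau=0$, $c=1$, the former are $O(1)$ and the latter $O(1/\epsilon)$. The corresponding boundary segments have lengths $O(\epsilon)$ and $O(\epsilon^2)$.

All terms of (\ref{red}) but the first follow from the Legendre series
$$h=\sum_lP_l(c)e^{-\mu|\tau|},\quad f=\sum_lP_l(c)\frac{1+\mu|\tau|}{\mu^2}e^{-\mu|\tau|},$$
with $\mu=l+1/2$. We use $\int P_l^2dc=1/\mu$ and $\int\sigma P_l'^2dc=\mu-1/4\mu$. In terms of $Z_n=\sum_l\mu^{-n}$,
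\begin{gather*}
\iint\tau h_\tau f=-Z_4,\qquad\iint\tau^2h^3p=\tfrac54(Z_4-\tfrac14Z_6),\\
\iint h^3p=3\iint\tau^2\sigma h^6=\tfrac32(Z_2-\tfrac14Z_4).
\end{gather*}

For the first term, let $*$ denote convolution on $R\times S^2$. The series give $h*h=2\pi f$. The same inversion as before, now in three dimensions, gives $h^2*h^2=h\,(h*h)=2\pi hf$. Convolution with $h^2$ has the eigenvalues
$$\Lambda_l(\omega)=\pi^2\left|\frac{\Gamma((l+1+i\omega)/2)}{\Gamma((l+2+i\omega)/2)}\right|^2 ,$$
for which $\Lambda_l\Lambda_{l+1}=4\pi^4/[(l+1)^2+\omega^2]$. Multiplication by $c$ connects only neighboring values of $l$, so
\be
\iint ch^2f^2=\sum_l\frac{l+1}{16\pi^4}\int\frac{d\omega}{2\pi}(\Lambda_l\Lambda_{l+1})^2=\frac{\pi^6}{24}.
\ee
With $Z_4=\pi^4/6$ and $Z_6=\pi^6/15$, we obtain $\iint I=5\pi^6/48-\pi^4$, that is,
\be
J_0=5\pi^2/24-2 .
\label{pet}
\ee

Substituting (\ref{planar}) and (\ref{pet}) into (\ref{four}), and using $\eta=2[\phi]-1$, we reach our main result:
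\be
\kappa=\frac{306-31\pi^2}{12\pi^4N^3},\qquad \eta_{id}-\eta_{is}=-2\kappa+O(N^{-4}).
\label{main}
\ee
The four integrals $J_5,J_3,J_2,J_0$ are approximately $0.308425$, $0.183425$, $0.133150$, and $0.056168$. Their combination in (\ref{four}) is only $0.00088$. We show below, without evaluating any of them, that it cannot be negative. In view of the near cancellation, this is a sensitive check on (\ref{main}).

We turn next to $1/\nu=3-[\phi^2]$. Adding $m^2\phi^2/2$ to the Lagrangian replaces $D$ by $D-m^2D^2$. Odd loops enter the $\phi^2$ vertex in pairs, so they first appear at order $N^{-3}$, as two pentagons with four internal boson lines. A line that returns to its own pentagon produces a three-leg graph, which vanishes. Hence all four lines join the two pentagons, and each pentagon has one external leg.

In the background $M$, this graph adds $(M^2/48)\int P^2\prod_iD(k_i)$ to the effective potential. Its part linear in $m^2$ is $-\frac12m^2M^2b\ln\Omega L$, and therefore
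\begin{gather}
\delta[\phi^2]=-2\kappa+b,\nonumber\\
b=\frac16\int'\!\frac{d^9k}{(2\pi)^9}P^2D(k_1)\prod_iD(k_i)>0 .
\end{gather}
The two contributions have opposite signs, so we need an upper bound on this five-loop integral.

To that end, replace the product $D\otimes D$ on the lines $0$ and $1$ of (\ref{norm}) by the conformal ladder kernel
$$H=(D\otimes D)\,|z_0-z_1|^{-2}\,(D\otimes D),$$
where the intermediate points $z_0$ and $z_1$ are integrated over. Sending $z_0\to\infty$ shows that the new invariant is ${\cal N}_H=6b\,(C/2\pi^2)^2$.

Both ${\cal N}$ and ${\cal N}_H$ are diagonal in the conformal partial waves of the pair $(r_0,r_1)$. We use the completeness theorem of Ref.~\cite{harm}. It states that the product of two scalar representations whose dimensions add up to more than $3/2$ (here $1+1$) decomposes into principal series alone. These have dimension $\Delta=3/2+i\rho$, integer spin $\ell$, and a positive Plancherel measure.

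Accordingly, ${\cal N}=\sum_\ell\int d\rho\,w_\ell(\rho)$. With the center of the partial wave at infinity, $w_\ell(\rho)$ is a positive factor times $\int'd^6k\,|P_{\rho\ell}|^2D(k_2)D(k_3)D(k_4)$, where $P_{\rho\ell}$ is the projection of $P$. Thus $w_\ell\ge0$, and by (\ref{Nk}) $\kappa\ge0$, as promised.

In the same frame the partial wave is $r_{01}^{\Delta-4}Y_{\ell m}$, and $D\otimes D$ acts on it as $C^2/(-\nabla^2)$. The kernel $H$ therefore multiplies $w_\ell$ by $C^2/[\rho^2+(\ell+1/2)^2]$. Together with (\ref{Nk}), this gives
\be
b=8\kappa\left\langle\frac1{\rho^2+(\ell+1/2)^2}\right\rangle ,
\ee
where the average is taken with the weight $w_\ell(\rho)/{\cal N}$.

Odd spins are absent, because $P$ is symmetric in $r_0$ and $r_1$. Spin zero is absent as well. Its projection would be a conformal function of four scalar points that is odd under reflections, whereas any four points can be conformally mapped into a plane. Hence $\ell\ge2$ and $b\le32\kappa/25$. Since $\nu=1$ at $N=\infty$, we conclude that, up to terms $O(N^{-4})$,
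\be
-2\kappa<\nu_{id}-\nu_{is}\le-\tfrac{18}{25}\kappa .
\label{nu}
\ee
The order parameter and susceptibility exponents then also differ, by $\delta\beta=b-3\kappa<0$ and $\delta\gamma=b>0$.

The same number $\kappa$ controls the competing pairing channel. At the $is$ critical point, the $id_{xy}$ operator $O_{id}=\sum_a\overline\psi_a\psi_a$ can be inserted into a pentagon, whose flavor sum is then $2N$. At the $id$ point, every closed loop containing the $is$ operator $O_{is}$ vanishes. The counting that led to (\ref{kappa}) gives $[O_{id}]_{is}-[O_{is}]_{id}=\kappa+O(N^{-4})$.

For the physical value $N=2$, the leading terms give $\eta_{id}-\eta_{is}\approx-9.0\times10^{-6}$, and place $\nu_{id}-\nu_{is}$ between $-9.1\times10^{-6}$ and $-3.2\times10^{-6}$. Higher orders may change these estimates. They are comparable to the differences in scaling dimensions, at most about $3\times10^{-6}$, inferred from the four-loop $\epsilon$-expansion \cite{Err}. They also lie more than two orders of magnitude below the bootstrap error bars. This supports the use of the bootstrap exponents for $d+is$ pairing, even though that fixed point lacks the $O(4N)$ symmetry assumed in deriving them.

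In summary, the two secondary pairing transitions have different static exponents, first at order $1/N^3$. The difference in $\eta$ is given exactly by (\ref{main}). For $\nu$ we have established the sign and the bounds (\ref{nu}); the exact value of $b$ and the $1/N^4$ splitting of the fermion dimension remain open. Because the differences are so small, an experiment should look to parity breaking and the thermal Hall response, rather than to the exponents, to tell the two orders apart.

\end{document}
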